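\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\mathcal E}\def\H{\mathcal H}\def\W{\mathcal W}\def\X{\mathcal X}
\def\Y{\mathcal Y}\def\M{\mathcal M}\def\N{\mathcal N}
\def\T{\mathbb T}\def\R{\mathbb R}\def\br{\bm r}\def\eps{\epsilon}
\def\n{\mathtt n}\def\k{\mathtt k}\def\h{\mathsf h}\def\td{\tilde d_h}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\begin{document}
\title{Crossing singularities in the restricted $N$-body problem:
analytic structure and validity of the long term dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long term evolution of an asteroid whose trajectory crosses
that of a planet, with or without a mean motion resonance. Near a
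non-degenerate crossing, the vector field of the normal form is known to
have two Lipschitz-continuous extensions (Gronchi and Tardioli 2013,
Mar\`o and Gronchi 2018). We determine the singularity at every crossing
of two distinct trajectories. If the crossing is not tangent, the
extensions can be taken real analytic, on a neighborhood common to all the
harmonics. If it is tangent, there is a square root singularity and the
vector field is in general unbounded. We deduce that almost every initial
condition has a unique generalized solution, which is piecewise analytic.
We then turn to the full equations, with planetary masses of order $\eps$.
The generalized solutions of the doubly averaged system approximate the
true orbital elements for times of order $1/\eps$, through the crossings,
with mean error $O(\eps^{1/3}\log(1/\eps))$. In the resonant three-body
problem, the protection from close encounters lasts longer than any power
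of $1/\eps$, as long as the elements stay in a compact set.
\end{abstract}

\section{Introduction}

The motion of a near-Earth asteroid is chaotic. Over long times one can
only hope to predict the shape and the orientation of its orbit, and only
for most initial conditions. The usual tool is a normal form in which the
mean anomalies are averaged out, except for their resonant combination if
there is a mean motion resonance \cite{akn}. The coefficients of this
normal form are integrals of the inverse distance from the planets. They
are singular when the trajectory of the asteroid crosses that of a planet.

Gronchi and Milani \cite{gm98} showed how to continue the averaged
solutions through a crossing when the planets have circular coplanar
orbits, and Gronchi \cite{g02} removed this restriction. Using the signed
orbit distance of \cite{gt07}, Gronchi and Tardioli \cite{gt13} proved
that near a non-degenerate crossing the averaged vector field has a
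Lipschitz-continuous extension from each side. Mar\`o and Gronchi
\cite[Theorems 1 and 2]{mg18} proved the same for the truncated resonant
normal form and computed the jump of its vector field. Both proofs replace
the squared distance by its quadratic Taylor polynomial and estimate the
remainder. This technique is used in \cite{fgs22} to compute proper
elements of resonant asteroids.

These works do not give the optimal regularity of the extensions, and they
exclude tangent crossings. The generalized solutions of \cite{mg18} are
constructed assuming that the crossings are non-degenerate and do not
accumulate. Their agreement with the full equations is supported by
numerical tests. Pousse and Alessi \cite{pa22} justified resonant
averaging for solutions that stay outside the Hill sphere of the planet,
and Liu and Guzzo \cite{lg26} explored the diffusion caused by repeated
close encounters. We are not aware of an averaging theorem that holds
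through crossings at which close encounters are possible.

Here we replace the Taylor approximation with an exact formula, which
expresses the singular part through the complex zeros of the distance
between the asteroid and the planet's trajectory. At non-tangent
crossings it gives \emph{analytic} extensions (Theorem~\ref{t:an}). At
tangent crossings it gives a normal form for the singularity
(Theorem~\ref{t:tan}), which shows that Lipschitz extensions do not exist
in general. The only configurations left out are those with coincident
trajectories, where the averaged Hamiltonian is infinite. With this
description we prove that the assumptions made to construct generalized
solutions hold for almost every initial condition (Theorem~\ref{t:gen}).

We also prove two results on the full equations: protection from the
resonant planet (Theorem~\ref{t:prot}), and an averaging principle for
planet-crossing orbits (Theorem~\ref{t:av}). The latter concerns the
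doubly averaged system and makes no assumption on close encounters.

In Section~\ref{s:eq} we write the equations, and in
Section~\ref{s:dist} we describe the geometry of a crossing. The theorems
on the singularities are in Section~\ref{s:sing}, and generalized
solutions are studied in Section~\ref{s:gen}. Sections~\ref{s:prot} and
\ref{s:full} deal with the full equations. The Appendix contains a lemma
on one-dimensional integrals.

\section{The equations of the long term dynamics}\label{s:eq}

A massless asteroid moves under the attraction of the Sun and of $N-2$
planets, whose masses in solar units are $\mu_j$. We write
$\k^2\mu_j=\eps\kappa_j$, where $\k$ is Gauss's constant and the
$\kappa_j>0$ are fixed. We use Delaunay's elements, namely the mean
anomaly $\ell\in\T=\R/2\pi\mathbb Z$ and
\[
E=(L,G,Z,g,z)\in\M=\{|Z|<G<L\}\times\T^2 .
\]
The heliocentric position and velocity are $\br=\X(E,\ell)$ and
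$\dot\br=\n\,\partial_\ell\X$, with $\n=\k^4/L^3$. Throughout,
``analytic'' means real analytic. We shall often use the following fact.
\begin{itemize}
\item[(K)] The map $(E,\ell)\mapsto(\br,\dot\br)$ is a volume-preserving
analytic diffeomorphism onto an open subset of $\R^6$.
\end{itemize}
The planets move on slowly varying, pairwise disjoint trajectories:
\[
\br_j=\X_j(s,\ell_j),\qquad s=\eps t,\qquad \ell_j=\ell_j(0)+\n_jt .
\]
Here $\n_j>0$ is constant, $\X_j$ is analytic, and $\X_j(s,\cdot)$ is a
Keplerian ellipse or circle, parametrized by the mean anomaly up to a
phase. With $d_j=|\br-\br_j|$, the \emph{full problem} has Hamiltonian
\begin{equation}\label{full}
\H=-\frac{\k^4}{2L^2}+\eps\sum_j\H_1^{(j)},\qquad
\H_1^{(j)}=-\kappa_j\Bigl(\frac1{d_j}
-\frac{\br\cdot\br_j}{|\br_j|^3}\Bigr).
\end{equation}

Consider a resonance $\h_1\n+\h_2\n_1=0$ with planet $1$, where
$\h=(\h_1,\h_2)$ has coprime non-zero integer entries. Put
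$\sigma=\h_1\ell+\h_2\ell_1$ and $S=L/\h_1$. The normal form of
\cite{mg18}, truncated at order $n_{\max}$, can be written as
\begin{equation}\label{nf}
\mathscr H=-\frac{\k^4}{2L^2}+\h_2\n_1S
+\frac{\eps}{(2\pi)^2}\sum_j\int_{\T^2}f_j\,\H_1^{(j)}\,dV ,
\end{equation}
where $V=(\ell,\ell_j)$ is the integration variable and
\[
f_1=1+2\sum_{n=1}^{n_{\max}}\cos n(\h\cdot V-\sigma),\qquad
f_j=1\quad(j\ne1).
\]
The long term evolution of $\Y=(S,G,Z,\sigma,g,z)$ is given by
\begin{equation}\label{ham}
\dot\Y=\mathbb J\nabla_\Y\mathscr H,
\end{equation}
with $\mathbb J$ the standard symplectic matrix. For $n_{\max}=0$ the
equations for $E$ do not involve $\sigma$, and $L$ is constant. They form
the \emph{doubly averaged system} of \cite{gt13}.

The indirect part of the perturbation contributes analytic terms to
\eqref{nf}. To study the direct part we fix one planet and write its
position as $\X'(E',\ell')$. Here $E'$ is any finite-dimensional parameter
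on which the ellipse depends analytically, such as its elements or the
slow time $s$. We put $\E=(E,E')$, $V=(\ell,\ell')$ and $d=|\X-\X'|$. All
the singular terms of \eqref{nf} have the form
\[
I_f(\E)=\int_{\T^2}\frac{f(V)}{d(\E,V)}\,dV,
\]
with $f$ a real trigonometric polynomial.

\section{The orbit distance and the geometry of a crossing}\label{s:dist}

The orbit distance is $\min_Vd(\E,V)$, and $\Sigma$ denotes the set where
it vanishes. Let $\E_c\in\Sigma$, and let $V_c=(\ell_c,\ell_c')$ be a
\emph{crossing}, that is, a zero of $d(\E_c,\cdot)$. Put
$\tau=\partial_\ell\X$ and $\tau'=\partial_{\ell'}\X'$. The crossing is
\emph{tangent} if $\tau\times\tau'=0$ at $V_c$.

At a non-tangent crossing the Hessian of $d^2$ in $V$ is positive
definite. Hence $V_c$ continues to a local minimum point $V_h(\E)$,
analytic in $\E$; the index $h$ labels the crossings of $\E_c$. Let
$\hat\tau^*$ be the unit vector along $\tau'\times\tau$. The signed
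distance of \cite{gt07} is the analytic function
\[
\td(\E)=\hat\tau^*\cdot(\X'-\X)\big|_{V=V_h(\E)} .
\]
It satisfies $|\td|=d(\E,V_h)$, because $\X'-\X$ is orthogonal to $\tau$
and $\tau'$ at $V_h$. On $\Sigma_h=\{\td=0\}$ we have
\begin{equation}\label{gradd}
\nabla_E\td=-\hat\tau^*\cdot\partial_E\X\ne0 .
\end{equation}
Indeed $\hat\tau^*\cdot\partial_\ell\X=0$, while $\X$ is a submersion by
(K). So $\Sigma_h$ is an analytic hypersurface.

We need a second distance, which also makes sense at tangent crossings.
For $\bm x$ near the planet's trajectory, let $\bm p$ be the closest point
of that trajectory. Let $\bm e_1,\bm e_2$ be the unit normal and binormal
at $\bm p$. We set
\[
\mathcal Z(E',\bm x)=(\bm x-\bm p)\cdot(\bm e_1+i\bm e_2),\qquad
\zeta(\E,\ell)=\mathcal Z(E',\X(E,\ell)).
\]
The complex-valued function $\zeta$ is analytic near $(\E_c,\ell_c)$, and
$|\zeta|=\min_{\ell'}d$. On the planet's trajectory, $D_{\bm x}\mathcal Z$
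is the orthogonal projection onto the normal plane. Therefore, at a
crossing,
\begin{equation}\label{zetal}
|\partial_\ell\zeta|=|\tau\times\tau'|/|\tau'| .
\end{equation}

\begin{lemma}\label{l:geo}
Let the two trajectories of $\E_c\in\Sigma$ be distinct. Then either there
are one or two crossings, all non-tangent, and they are simple zeros of
$\zeta(\E_c,\cdot)$; or there is exactly one crossing, it is tangent, and
it is a zero of order two.
\end{lemma}

\begin{proof}
By \eqref{zetal}, the simple zeros are exactly the non-tangent crossings.
If the orbital planes differ, the crossings lie on their common line, so
there are at most two. None is tangent, since a tangent line and the Sun
determine the plane. If the planes coincide, the difference of the inverse
radii of the two ellipses is a non-zero trigonometric polynomial of degree
at most one in the polar angle. It has at most two zeros, counted with
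multiplicity, and near a zero its modulus is comparable to $|\zeta|$.
\end{proof}

\section{Exact extraction of the singularities}\label{s:sing}

In the next two theorems $f$ is any real trigonometric polynomial, and the
neighborhood $\W$ does not depend on $f$.

\begin{theorem}\label{t:an}
Let all the crossings of $\E_c\in\Sigma$ be non-tangent. There is a
neighborhood $\W$ of $\E_c$ on which
\begin{equation}\label{main}
I_f=A_f-2\pi\sum_h|\td|\,B_{f,h},
\end{equation}
with $A_f$ and $B_{f,h}$ analytic in $\W$. Moreover,
\[
B_{f,h}=\frac{f}{|\tau\times\tau'|}\bigg|_{V=V_h}\qquad\text{on }\Sigma_h .
\]
\end{theorem}

For $w\in\mathbb C$ we denote by $\sqrt w$ a square root with
$\Im\sqrt w\ge0$.

\begin{theorem}\label{t:tan}
Let $\E_c$ have distinct trajectories and a tangent crossing $V_c$. There
are a neighborhood $\W$ of $\E_c$ and analytic functions $\beta:\W\to\R$,
$w:\W\to\mathbb C$, independent of $f$, with the following properties.
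\begin{itemize}
\item[i)] The vectors $\nabla_E\beta$, $\nabla_E\Re w$, $\nabla_E\Im w$
are linearly independent. In $\W$ we have $\Sigma=\{|\beta|=\Im\sqrt w\}$,
and the tangent configurations are those with $\beta=w=0$.
\item[ii)] There are analytic functions $A_f,B_f:\W\to\R$ and
$\Theta_f:\W\to\mathbb C$, with $\Theta_f(\E_c)=f(V_c)/|\tau'|$, such that
\[
I_f=\begin{cases}
A_f\mp4\pi B_f&\text{in }\W^\pm=\{\pm\beta>\Im\sqrt w\},\\[2pt]
A_f-4\pi\Im\bigl(\Theta_f\sqrt w\bigr)&\text{in }\W^0=\{|\beta|<\Im\sqrt w\}.
\end{cases}
\]
\item[iii)] $I_f$ is H\"older continuous in $\W$ with exponent $1/2$.
\end{itemize}
\end{theorem}

We first draw the consequences for the vector field. Since $f_1$ is a
finite combination of fixed weights with coefficients analytic in
$\sigma$, replacing $|\td|$ by $\pm\td$ in \eqref{main} gives the
following.

\begin{cor}\label{c:jump}
Suppose that there is exactly one crossing, that it is with planet $j$,
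and that it is not tangent. The restrictions of $\mathscr H$ to
$\{\pm\td>0\}$ have analytic extensions $\mathscr H^\pm$ to $\W\times\T$,
where $\W$ does not depend on $\h$ or $n_{\max}$. They satisfy
\[
\nabla_\Y\mathscr H^--\nabla_\Y\mathscr H^+
=-\frac{\k^2\mu_j}{\pi}\,\nabla_\Y\bigl(\td\,B_{f_j,h}\bigr).
\]
On $\Sigma_h$ the right-hand side equals
$-\dfrac{\k^2\mu_jf_j(V_h)}{\pi|\tau\times\tau'|}\,\nabla_\Y\td$.
\end{cor}

\begin{remark}\rm
The value on $\Sigma_h$ is the jump found in \cite{gt13,mg18}, where
$|\tau\times\tau'|$ appears as $\sqrt{\det\mathcal A_h}$. Away from
$\Sigma_h$ the difference of two Lipschitz extensions depends on their
choice, whereas the analytic extensions are unique.
\end{remark}

\begin{cor}\label{c:tan}
Near a tangent configuration as in Theorem~\ref{t:tan} we have
$|\nabla I_f|\le C|w|^{-1/2}$ outside $\Sigma$, and $\nabla I_f\in L^p$
for all $p<5$. If $f(V_c)\ne0$, then $|\nabla_EI_f|\ge c|w|^{-1/2}$ in
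$\W^0$ near $\E_c$, with $c>0$. In this case $\nabla_EI_f$ is unbounded
and not in $L^5$, and the H\"older exponent $1/2$ is optimal.
\end{cor}

\begin{proof}
The gradient is bounded in $\W^\pm$. In $\W^0$ it equals
$-2\pi\Im(\Theta_f\nabla w/\sqrt w)+O(1)$. By i), $|\Im(a\nabla_Ew)|$ is
comparable to $|a|$ for $a\in\mathbb C$. This gives both bounds. Take
$\beta,\Re w,\Im w$ as part of a coordinate system. Integrating
$|w|^{-p/2}$ in $\beta$ over $\W^0$ gives $2|w|^{-p/2}\Im\sqrt w$, which
is integrable near $w=0$ exactly when $p<5$. Finally, for $\beta=0$ and
$w<0$ we have $I_f=A_f-4\pi|w|^{1/2}\Re\Theta_f$.
\end{proof}

\begin{remark}\rm
If the trajectories coincide, $d$ vanishes on a curve of $\T^2$ and
$I_1=+\infty$. By Lemma~\ref{l:geo}, the two theorems thus cover every
crossing configuration at which the averaged Hamiltonian is finite.
\end{remark}

\subsection{Proof of Theorems~\ref{t:an} and \ref{t:tan}}

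We integrate first along the planet's trajectory and then use residues.
The idea that an integral becomes singular when complex singularities
pinch the contour is classical, see \cite{pham}.

\medskip\noindent\emph{A formula valid in both cases.}
Fix a crossing $V_c$. Apply Lemma~\ref{l:log} of the Appendix to $Q=d^2$,
with variable $\ell'$ and parameters $(\E,\ell)$. Near $(\E_c,\ell_c)$ we
get
\begin{equation}\label{wire}
\int_\T\frac fd\,d\ell'=b_f(\E,\ell)-a_f(\E,\ell)\log|\zeta(\E,\ell)|^2 .
\end{equation}
The functions $a_f,b_f$ are holomorphic on a complex neighborhood
independent of $f$, and $a_f=f/|\tau'|$ at a crossing.

Extend $\zeta$ holomorphically in $\ell$. Choose a small closed disc
$|\ell-\ell_c|\le r$ in which $\ell_c$ is the only zero of
$\zeta(\E_c,\cdot)$, and let $m\in\{1,2\}$ be its order. For $\E$ in a
small ball $\W$, the function $\zeta(\E,\cdot)$ has exactly $m$ zeros
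$\lambda_k$ in the disc, all with $|\lambda_k-\ell_c|<r/2$. Put
\[
q(\E,\ell)=\zeta(\E,\ell)\,\overline{\zeta(\E,\bar\ell)},\qquad
P(\E,\ell)=\int_{\ell_c}^\ell a_f(\E,x)\,dx .
\]
Both are holomorphic in $\ell$ and real for real $\ell$, where
$q=|\zeta|^2$. The zeros of $q$ are the $\lambda_k$ and the
$\bar\lambda_k$.

Let $J=[\ell_c-r,\ell_c+r]$, and let $\gamma^\pm$ be the upper and lower
semicircles from $\ell_c-r$ to $\ell_c+r$. Suppose that no $\lambda_k$ is
real. We integrate by parts, and then take the mean of the residue
formulas for the two half discs:
\begin{align*}
-\int_Ja_f\log q\,d\ell
={}&-\bigl[P\log q\bigr]_{\ell_c-r}^{\ell_c+r}
+\frac12\Bigl(\int_{\gamma^+}+\int_{\gamma^-}\Bigr)
P\,\frac{\partial_\ell q}{q}\,d\ell\\
&+\pi i\sum_{q(\lambda)=0,\ \Im\lambda>0}
\bigl(P(\E,\lambda)-P(\E,\bar\lambda)\bigr).
\end{align*}
Zeros are counted with multiplicity. The terms in the first line on the
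right are analytic in $\W$, because $q\ne0$ on the circle. So is
$\int_Jb_f\,d\ell$. So is the part of $I_f$ where $\ell$ lies outside the
one or two intervals $J$, since $d>0$ there.

We can write $\Im P(\E,\lambda)=\Im\lambda\cdot\tilde a_f(\E,\lambda)$,
where
\[
\tilde a_f(\E,x+iy)=\frac12\int_{-1}^1a_f(\E,x+i\xi y)\,d\xi
\]
is real and analytic in $(\E,x,y)$. Summing over the crossings of $\E_c$,
we obtain
\begin{equation}\label{master}
I_f=A_f-2\pi\sum_k\operatorname{sgn}(\Im\lambda_k)\Im P(\E,\lambda_k)
=A_f-2\pi\sum_k|\Im\lambda_k|\,\tilde a_f(\E,\lambda_k),
\end{equation}
with $A_f$ analytic in $\W$.

By the Weierstrass preparation theorem, $\zeta=U\prod_k(\ell-\lambda_k)$,
where $U\ne0$ and the coefficients of the polynomial are analytic. The
integral $\int_Ja_f\log|\ell-\lambda|\,d\ell$ is continuous in
$(\E,\lambda)$, so $I_f$ is finite and continuous in $\W$. The
descriptions of $\Sigma$ below show that it has empty interior. Hence
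\eqref{master} also holds on $\Sigma$.

\medskip\noindent\emph{Non-tangent crossings.}
Here $m=1$ and the zero $\lambda(\E)$ is analytic. It is real exactly on
$\Sigma_h$, so \eqref{gradd} gives $\Im\lambda=\gamma\,\td$ with $\gamma$
analytic. Differentiating $\zeta(\E,\lambda)=0$ we find
\[
\nabla_E\Im\lambda=-\Im\bigl(\nabla_E\zeta/\partial_\ell\zeta\bigr).
\]
On $\Sigma_h$, the direction of the normal plane orthogonal to
$\partial_\ell\zeta$ is that of $\hat\tau^*$. The right-hand side is
therefore $\pm\hat\tau^*\cdot\partial_E\X/|\partial_\ell\zeta|$. By
\eqref{gradd} and \eqref{zetal},
\[
|\gamma|=|\tau'|/|\tau\times\tau'|\quad\text{on }\Sigma_h .
\]
Shrink $\W$ so that $\gamma\neq0$. Then \eqref{master} proves
Theorem~\ref{t:an}, with $B_{f,h}=|\gamma|\,\tilde a_f(\E,\lambda)$.

\medskip\noindent\emph{Tangent crossings.}
Here $m=2$. Completing the square, we write
\[
\zeta=U\bigl((\ell-\alpha-i\beta)^2-w\bigr),\qquad
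\lambda_\pm=\alpha+i\beta\pm\sqrt w ,
\]
where $\alpha,\beta$ are real, $w$ is complex, and all three are analytic
in $\E$. There is a real zero exactly when $|\beta|=\Im\sqrt w$, and a
double real zero exactly when $\beta=w=0$.

Fix $E'$. By (K), the map
\[
(E,\ell)\mapsto(\zeta,\n\,\partial_\ell\zeta)
=\bigl(\mathcal Z(\br),D\mathcal Z(\br)\dot\br\bigr)\in\mathbb C^2
\]
has real rank four at $(E_c,\ell_c)$. Since $\partial_\ell\zeta=0$ there,
so does $(\zeta,\partial_\ell\zeta)$. At that point
\[
d\zeta=-U\,dw,\qquad
d(\partial_\ell\zeta)=-\partial_\ell U\,dw+2U(d\ell-d\alpha-i\,d\beta).
\]
Thus $d\Re w$, $d\Im w$, $d\beta$ and $d\ell-d\alpha$ are independent.
This proves i).

Splitting $P$ into even and odd parts, write
$P(\E,\alpha+i\beta+\xi)=P_0(\E,\xi^2)+\xi P_1(\E,\xi^2)$. Put
$B_f=\Im P_0(\E,w)$ and $\Theta_f=P_1(\E,w)$, so that
$\Theta_f(\E_c)=a_f(\E_c,\ell_c)=f(V_c)/|\tau'|$. In $\W^+$ both zeros lie
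in the upper half plane, and in $\W^-$ both lie in the lower one. In
$\W^0$ we have $\Im\lambda_+>0>\Im\lambda_-$. Hence ii) follows from the
first form of \eqref{master}.

Finally, $|\Im\lambda|\,\tilde a_f(\E,\lambda)$ is Lipschitz, and
$\min_\pm|\sqrt{w_1}\pm\sqrt{w_2}|\le|w_1-w_2|^{1/2}$. So iii) follows
from the second form of \eqref{master}. \hfill$\square$

\section{Generalized solutions: existence and uniqueness}\label{s:gen}

We now work in the space $\Omega=\R\times\M\times\T$ of the points
$(t,\Y)$. Let $\Sigma\subset\Omega$ be the set of crossings with any
planet, and put $X=(1,\mathbb J\nabla_\Y\mathscr H)$. A \emph{generalized
solution} is a locally absolutely continuous curve which, for almost every
$t$, lies outside $\Sigma$ and satisfies \eqref{ham}. This includes the
solutions of \cite{gt13,mg18}.

Call a point of $\Sigma$ \emph{simple} if it has exactly one crossing and
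this is not tangent. Near such a point Corollary~\ref{c:jump} gives two
analytic fields $X^\pm$. On $\Sigma$ their difference is a multiple of
$(0,\mathbb J\nabla_\Y\td)$. Hence, as observed in \cite{gt13,mg18}, the
derivatives of $\td$ along them agree:
\[
\nu:=X^+\td=X^-\td\quad\text{on }\Sigma .
\]
A simple point is \emph{regular} if $\nu\ne0$. Let $\Omega_{\rm reg}$ be
the open set formed by the regular points and the points outside $\Sigma$.

\begin{theorem}\label{t:gen}
Let $n_{\max}\ge0$. For almost every initial condition at $t=0$ there is a
generalized solution on an interval $[0,t_+)$ such that:
\begin{itemize}
\item[i)] it stays in $\Omega_{\rm reg}$, its crossing times do not
accumulate in $[0,t_+)$, it is piecewise analytic, and it is the only
generalized solution with that initial condition;
\item[ii)] either $t_+=\infty$, or $E(t)$ leaves every compact subset of
$\M$ as $t\to t_+$;
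\item[iii)] if $n_{\max}=0$, then $t_+=\infty$.
\end{itemize}
The flow in $\Omega_{\rm reg}$ is locally Lipschitz and preserves the
volume $d\Y$.
\end{theorem}

\begin{proof}
Near a regular point, $\td$ is strictly monotone along every generalized
solution. Such a solution must follow one of the fields $X^\pm$ up to
$\Sigma$ and the other one afterwards. The crossing time is analytic in
the initial point, by the implicit function theorem. We thus have a
unique, locally Lipschitz local flow in $\Omega_{\rm reg}$, in both time
directions. It preserves volume, because $X^\pm$ are divergence free and
have the same flux through $\Sigma$. Let $[0,t_+)$ be the maximal interval
of existence in $\Omega_{\rm reg}$. Then i) holds.

For ii) and iii) we use an avoidance argument in the spirit of Aizenman
\cite{aiz}. By volume preservation and Tonelli's theorem,
\begin{equation}\label{avoid}
0\le\psi\in L^1(\Omega)\quad\Longrightarrow\quad
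\int_0^{t_+}\psi(t,\Y(t))\,dt<\infty\ \text{ for almost every solution.}
\end{equation}
We shall apply this to countably many functions $\psi$.

Locally in $\Omega$ we have $|X|\le C\sum_j\int d_j^{-2}\,dV$ outside
$\Sigma$. Since $|\bm x|^{-8/3}$ is locally integrable in $\R^3$, Jensen's
inequality and (K) give $X\in L^{4/3}_{\rm loc}$. By \eqref{avoid}, almost
every solution has finite length inside each compact set. If such a
solution violates ii), it has an accumulation point $p\in\Omega$ as
$t\to t_+<\infty$, and so it converges to $p$. By maximality,
$p\notin\Omega_{\rm reg}$. We exclude each type of point $p$ in turn. Each
argument is local, and countably many neighborhoods cover the points of
that type.

\smallskip
(a) \emph{Coincident trajectories.} These points form a submanifold of
codimension five. If $\varrho$ is the distance from it, then
$1/\varrho\in L^4_{\rm loc}$, hence $|X|/\varrho\in L^1_{\rm loc}$. By
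\eqref{avoid}, for almost every solution $\log\varrho$ cannot tend to
$-\infty$ within the neighborhood.

\smallskip
(b) \emph{A tangent crossing, and no coincident trajectories.} Take
$\varrho=|\beta|+|w|$. By Theorem~\ref{t:an} and Corollary~\ref{c:tan},
$|X|\le C\sum_j|w_j|^{-1/2}$, where the sum is over the planets with a
tangent crossing. Therefore $|X|/\varrho\le C\sum_j|w_j|^{-3/2}$. This is
locally integrable by Theorem~\ref{t:tan}\,i), and we conclude as in (a).

\smallskip
In the remaining cases $X$ is bounded near $p$. Let $\Xi$ be a compact
subset of a hypersurface $\Sigma_h$, of zero surface measure. Its
$\delta$-neighborhood $\Xi_\delta$ has volume $o(\delta)$. So we can
choose $\delta_k\to0$ such that
$\psi=\sum_k\delta_k^{-1}\mathbf 1_{\Xi_{\delta_k}}$ is integrable. A
solution that converges to a point of $\Xi$ with bounded speed spends a
time at least $c\delta_k$ in $\Xi_{\delta_k}$ for large $k$, and so
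$\int\psi\,dt=\infty$. By \eqref{avoid}, almost no solution does this.

\smallskip
(c) \emph{Several non-tangent crossings.} It suffices to show that these
points have zero measure in $\Sigma_h$. Parametrize $\Sigma_h$ by $t$,
$\sigma$, the crossing point $\bm x$, and the velocity of the asteroid at
$\bm x$. Fix $t,\sigma,\bm x$. All but finitely many planes through the
Sun and $\bm x$ meet the planetary trajectories in a finite set. In such a
plane the Keplerian conics are $1/|\br|=c_0+c_1\cos\theta+c_2\sin\theta$.
Passing through $\bm x$ and through a given $\bm x'\neq\bm x$ imposes two
affine conditions on $(c_0,c_1,c_2)$, which are independent or
incompatible. So the velocities giving a second crossing form a null set,
and Fubini's theorem applies.

\smallskip
(d) \emph{A simple point with $\nu=0$.} The function $\nu$ is analytic on
$\Sigma_h$. Locally, either its zero set has zero measure and we are done,
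or $\nu\equiv0$. In the second case $|X^\pm\td|\le C|\td|$, and by
Gronwall's inequality a solution with $\td\ne0$ cannot reach $\Sigma_h$ in
finite time. This proves ii).

\smallskip
Let now $n_{\max}=0$. We may restrict $L$ to a compact interval of
$(0,\infty)$ and $t$ to a bounded one. Leaving the compact subsets of $\M$
means that
\[
\varrho:=\min\bigl\{e,\sqrt{G^2-Z^2}\bigr\}\to0,
\]
where $e$ is the eccentricity. This is a Lipschitz function of the angular
momentum $\bm c$ and the eccentricity vector $\bm e$. A perturbing
acceleration $\bm f$ gives $\dot{\bm c}=\br\times\bm f$ and
$\k^2\dot{\bm e}=\bm f\times\bm c+\dot\br\times(\br\times\bm f)$. Since
$|\br||\dot\br|\le L$, averaging yields
$|\dot\varrho|\le C\sum_j\int d_j^{-2}dV$. As in (a), it is enough to
bound $\int d_j^{-2}\varrho^{-1}\,dE\,d\ell$ uniformly in $(t,\ell_j)$.

Fix a small $c>0$. The region $d_j\ge c$ gives a bounded contribution,
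because $1/\varrho$ is integrable in $(G,Z)$. In the region $d_j<c$ we use
(K); there $\dot\br$ is bounded and $|\br|$ is comparable to $1$. Let
$\phi$ be the latitude of $\br$. Let $v_1,v_2,v_3$ be the radial, eastward
and northward components of $\dot\br$, and put $v^2=v_2^2+v_3^2$. Then
\[
G^2-Z^2=|\br|^2(v_3^2+v_2^2\sin^2\phi),\qquad
\k^4e^2=(|\br|v^2-\k^2)^2+(|\br|v_1v)^2 .
\]
Using $x^2+y^2\ge|xy|$ in both formulas, we get
$\int\varrho^{-1}d\dot\br\le C|\sin\phi|^{-1/2}$. The integral of
$d_j^{-2}$ over a horizontal slice has only a logarithmic singularity in
the height. Hence $\int d_j^{-2}|\sin\phi|^{-1/2}d\br\le C$, which proves
iii).
\end{proof}

\section{Protection from collisions}\label{s:prot}

In this section there is a single planet, and its trajectory is fixed. Let
$\overline{\mathcal K}(E,\sigma)$ be the mean of $1/d$ on the circle
$\{V:\h\cdot V=\sigma\}$, and let $\delta(E,\sigma)$ be the minimum of $d$
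on it. Where $\delta>0$, the direct part of \eqref{nf} tends to
$-\eps\kappa_1\overline{\mathcal K}$ as $n_{\max}\to\infty$. Mar\`o and
Gronchi \cite{mg18} showed that $\overline{\mathcal K}$ diverges at a
non-degenerate collision. This is the source of the protection mechanism
described by Milani and Baccili \cite{mb98}.

Lemma~\ref{l:log}, applied to $d^2$ on the circle, gives the exact form of
this singularity. Suppose that $\h_2\tau+\h_1\tau'\neq0$ at each crossing
on the circle, as is always true for non-tangent crossings. Then locally
\[
\overline{\mathcal K}=b-\sum_ka_k\log q_k ,
\]
where the $q_k$ are the corresponding local minima of $d^2$ on the circle,
and $a_k,b,q_k$ are analytic in $(E,\sigma)$. At a collision,
$a_k=1/(2\pi|\h_2\tau+\h_1\tau'|)$. Without any hypothesis on the
crossing, the Lipschitz continuity of $d$ in $V$ gives
\begin{equation}\label{barrier}
\overline{\mathcal K}\ge c\log(1+1/\delta)
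\end{equation}
for $E$ in a compact set. We show that this barrier also acts in the full
problem. Let $L_*$ be defined by $\h_1\n(L_*)+\h_2\n_1=0$.

\begin{theorem}\label{t:prot}
Let $K\subset\M$ be compact and $M>0$. There is $M'>0$ such that the
following holds for every integer $m\ge1$ and all sufficiently small
$\eps$. Every solution of the full problem with
\[
E(0)\in K,\qquad|L(0)-L_*|\le M\sqrt\eps,\qquad
\delta(E(0),\sigma(0))\ge1/M
\]
satisfies $|L(t)-L_*|\le M'\sqrt\eps$ and $|\br(t)-\br_1(t)|\ge1/M'$ for
$0\le t\le\eps^{-m}$, as long as $E(t)$ stays in $K$.
\end{theorem}

\begin{proof}
We combine \eqref{barrier} with Lochak's method of averaging along a
periodic flow \cite{lochak}; see \cite{bn} for its use in the three-body
problem. Let $L_1$ be conjugate to $\ell_1$. Up to a constant, the
autonomous Hamiltonian is
\[
J-Q(L)+\eps\H_1^{(1)},\qquad J=\n(L_*)L+\n_1L_1 ,
\]
where $Q$ is comparable to $(L-L_*)^2$ near $L_*$, by the concavity of
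$-\k^4/2L^2$. The flow of $J$ is periodic and runs along the circles
$\h\cdot V=\sigma$. It preserves the set $\{\delta>0\}$, on which
$\H_1^{(1)}$ is smooth. We denote the mean along this flow by
$\langle\cdot\rangle$.

Say that a function has order $n$ if it is a finite sum of terms
$\eps^a(L-L_*)^b\psi$, with integers $a\ge1$, $b\geq 0$, $2a+b\ge n$, and
$\psi(E,V)$ smooth on $\{\delta>0\}$. The Poisson bracket with $Q$ raises
the order by one. The bracket of functions of orders $n$ and $n'$ has
order $n+n'-1$.

If $R$ has order $n\ge2$, integration along the circles gives $\chi$ of
order $n$ with $\{J,\chi\}+R=\langle R\rangle$. On compact subsets of
$\{\delta>0\}$, the time-one map of $\chi$ is $O(\eps)$-close to the
identity with all its derivatives. It replaces the term $R$ of the
Hamiltonian by $\langle R\rangle$, plus terms of order $n+1$, plus a
Taylor remainder. The remainder can be made smaller than any fixed power
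of $\eps$, with its derivatives, because each bracket with $\chi$ carries
a factor $\eps$.

Fix any $M'>M$, and consider the region $|L-L_*|\le2M'\sqrt\eps$,
$\delta\ge1/(2M')$, with $E$ near $K$. After finitely many steps the
Hamiltonian there becomes
\[
J-Q+\eps\langle\H_1^{(1)}\rangle+\mathcal G+R,
\]
where $\{J,\mathcal G\}=0$, $\mathcal G=O(\eps^{3/2})$, and both $R$ and
$\{J,R\}$ are $O(\eps^{m+2})$. In the new variables $J$ changes by
$O(\eps^2)$ during a time $\eps^{-m}$. By conservation of energy,
\[
W=Q/\eps-\langle\H_1^{(1)}\rangle
\]
changes by $O(\sqrt\eps)$. Returning to the original variables changes $W$
by another $O(\sqrt\eps)$. So for small $\eps$ we have $W(t)\le W(0)+1$
while $t\le\eps^{-m}$, $E\in K$, $|L-L_*|\le M'\sqrt\eps$ and
$\delta\ge1/M'$.

Now $W(0)\le C(K,M)$, and \eqref{barrier} gives
\[
W\ge c\,(L-L_*)^2/\eps+c\log(1+1/\delta)-C,
\]
with constants independent of $M'$. If $M'$ is large enough, the solution
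can reach neither $|L-L_*|=M'\sqrt\eps$ nor $\delta=1/M'$. We conclude
since $|\br-\br_1|\ge\delta$.
\end{proof}

\section{Comparison with the full evolution}\label{s:full}

We return to $N-2$ planets with slowly varying trajectories. The full
equations for $E$ have the form
\[
\dot E=\eps F,\qquad F=\sum_jF_j(s,E,\ell,\ell_j).
\]
The doubly averaged system is $dE/ds=\overline F(s,E)$, where the bar
denotes the mean over the anomalies. Let $\Phi_s$ be its flow from $s=0$.
For $T>0$, let $\mathcal R_T$ be the set of non-crossing initial
conditions whose solution stays in $\Omega_{\rm reg}$ for $0\le s\le T$.
By Theorem~\ref{t:gen}, this set is open and has full measure in $\M$.

Given $E_0$ and initial anomalies in $\T^{N-1}$ for the asteroid and the
planets, let $E(t)$ be the solution of the full problem. We set
\[
\Delta_\eps=\min\Bigl\{1,\ \sup_{0\le t\le T/\eps}
|E(t)-\Phi_{\eps t}(E_0)|\Bigr\},
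\]
with $\Delta_\eps=1$ if there is a collision or $E(t)$ leaves $\M$.

\begin{theorem}\label{t:av}
For every $T>0$ and every compact $K\subset\mathcal R_T$ there is $C$ such
that, for small $\eps$,
\[
\int_{K\times\T^{N-1}}\Delta_\eps\le C\,\eps^{1/3}\log(1/\eps).
\]
In particular, $\Delta_\eps\to0$ in probability for every absolutely
continuous probability distribution of initial conditions on
$\M\times\T^{N-1}$.
\end{theorem}

For smooth perturbations, averaging theorems in measure are due to Anosov
and Kasuga, and Neishtadt \cite{nei} obtained the mean error
$O(\sqrt\eps)$; see \cite[Chapter 6]{akn}. We follow their use of an
approximate solution of the homological equation and of estimates in
measure. In addition we must handle an unbounded perturbation and a
discontinuous averaged field.

\begin{proof}
The last assertion follows from the estimate, since $\mathcal R_T$ has
full measure. For the estimate we may assume that $K$ is a closed ball,
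and take a slightly larger closed ball $K'\subset\mathcal R_T$. Put
\[
\N=\{(s,\Phi_s(E_0)):0\le s\le T,\ E_0\in K'\},\qquad
\Lambda=\log(1/\eps).
\]
All the crossings in the compact set $\N$ are regular.

\medskip\noindent\emph{Step 1: measure estimates.}
Let $D_j=\min_Vd_j$. Near a crossing,
$d_j^2\ge c(\td^{\,2}+|V-V_h|^2)$. Hence on $\N$
\begin{equation}\label{m1}
\operatorname{meas}\{V:d_j\le r\}\le Cr^2,\qquad
\int_{\T^2}d_j^{-2}\,dV\le C\log(2+1/D_j).
\end{equation}
Let $\N_L$ be the slice of $\N$ with a given value of $L$. The averaged
flow preserves $L$ and $\nu\ne0$. So the differential of $\td$ along the
slices does not vanish at the crossings, and
$\operatorname{meas}(\N_L\cap\{D_j\le r\})\le Cr$ uniformly in $L$.
Separating the regions $D_i\ge r$ and $D_i<r$, we get for all $i,j$
\begin{equation}\label{m2}
\int_{\N_L\cap\{D_j\le4r\}}\log(2+1/D_i)\le Cr\log(2+1/r).
\end{equation}

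Let $t_*$ be the first exit time of $(\eps t,E(t))$ from $\N$, or $T/\eps$
if there is no earlier exit. No collision occurs up to $t_*$. Indeed,
$\bm x=\br-\br_j$ has bounded velocity, so near planet $j$ the energy
$|\dot{\bm x}|^2/2-\eps\kappa_j/|\bm x|$ has bounded derivative. Let
$\|\cdot\|$ be the norm of $L^1(\N\times\T^{N-1})$. By Liouville's
theorem, for any function $\psi$ evaluated along the full solutions,
\begin{equation}\label{liou}
\int_{K\times\T^{N-1}}\Bigl(\eps\int_0^{t_*}|\psi|\,dt\Bigr)\le\|\psi\| .
\end{equation}
In particular, almost every solution spends zero time in $\Sigma$.

\medskip\noindent\emph{Step 2: the oscillating part.}
Put $R(t)=\eps\int_0^t(F-\overline F)\,dt'$, the integral being taken
along the full solution. We claim that
\begin{equation}\label{osc}
\int_{K\times\T^{N-1}}\ \sup_{t\le t_*}|R(t)|\le C\eps^{1/3}\Lambda .
\end{equation}
It suffices to treat one term $F_j$. Set
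\[
\rho=\eps^{1/3}\Lambda,\qquad \eta=\eps^{1/3}/\Lambda .
\]
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
We write
\[
F_j=\bigl(1-\chi(d_j/\rho)\bigr)F_j+\sum_rF^r,\qquad
F^r=\bigl(\chi(d_j/r)-\chi(d_j/2r)\bigr)F_j ,
\]
where $r=\rho,2\rho,4\rho,\dots$. Since $d_j$ is bounded, there are
$O(\Lambda)$ non-zero terms, all with $r\le C$. We have
$|F_j|\le Cd_j^{-2}$. By (K), the first term and its mean have norm
$O(\rho)$, so by \eqref{liou} they contribute $O(\rho)$ to \eqref{osc}.

The function $F^r$ is supported in $\{r\le d_j\le4r\}$, and its
derivatives of order $m$ are $O(r^{-2-m})$. By \eqref{m1}, its Fourier
coefficients in $V$ satisfy
\begin{equation}\label{four}
|\widehat F^r_k|+r|\nabla_{s,E}\widehat F^r_k|
\le C(1+r|k|)^{-4}\,\mathbf 1_{\{D_j\le4r\}} .
\end{equation}
Define the $C^1$ functions
\[
u_r=\sum_{k\ne0}\frac{\widehat F_k^r}{\alpha_k}\,e^{ik\cdot V},\qquad
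\alpha_k=\eta+i\bigl(k_1\n(L)+k_2\n_j\bigr).
\]
Along the full solutions, with the gradient taken in $(s,E,V)$,
\begin{equation}\label{homol}
F^r-\overline{F^r}=\frac{du_r}{dt}+\eta u_r
+O\Bigl(\eps\sum_id_i^{-2}\,|\nabla u_r|\Bigr).
\end{equation}
We shall prove that
\begin{equation}\label{three}
\sup|u_r|\le\frac C{r\eta},\qquad\|u_r\|\le C\Lambda,\qquad
\|d_i^{-2}\nabla u_r\|\le\frac{C\Lambda}{r\eta}.
\end{equation}

For fixed $k_1$, at most two values of $k_2$ have $|\Im\alpha_k|<\n_j$.
The sum of $|\alpha_k|^{-2}$ over the other values is bounded. By the
Cauchy--Schwarz inequality,
\[
\sum_{k_2}\frac{(1+r|k_2|)^{-2}}{|\alpha_k|}
\le\frac2\eta+Cr^{-1/2}\le\frac C\eta .
\]
Summing against $(1+r|k_1|)^{-2}$ gives the first bound in \eqref{three}.

On the range of $L$, either $|\alpha_k|\ge c|k|$ everywhere, or
$|k_1|\ge c|k|$ and then $|\partial_L\alpha_k|\ge c|k|$. In both cases
\[
\int\frac{dL}{|\alpha_k|}\le\frac{C\log(2+|k|/\eta)}{|k|},\qquad
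\int\frac{dL}{|\alpha_k|^2}\le\frac C{|k|\eta}.
\]
We bound the series term by term using \eqref{four}, and integrate first
in the angles, then on $\N_L$, and last in $L$. This gives
\[
\|u_r\|\le Cr\sum_{k\ne0}\frac{\log(2+|k|/\eta)}{|k|(1+r|k|)^4}\le C\Lambda .
\]
In the same way, using \eqref{m1} and \eqref{m2},
\[
\|d_i^{-2}\nabla u_r\|
\le Cr\Lambda\sum_{k\ne0}\frac1{(1+r|k|)^4}
\int\Bigl(\frac{r^{-1}+|k|}{|\alpha_k|}+\frac{|k|}{|\alpha_k|^2}\Bigr)dL
\le\frac{C\Lambda}{r}\Bigl(\Lambda+\frac1\eta\Bigr).
\]
Since $\Lambda\le1/\eta$, this proves \eqref{three}.

Now multiply \eqref{homol} by $\eps$, integrate in time, sum over $r$ and
apply \eqref{liou}. The left-hand side of \eqref{osc} is at most
\[
C\Bigl(\rho+\frac\eps{\rho\eta}+\eta\Lambda^2
+\frac{\eps\Lambda}{\rho\eta}\Bigr)\le C\eps^{1/3}\Lambda .
\]

\medskip\noindent\emph{Step 3: stability through the crossings.}
Put $\delta=\sup_{t\le t_*}|R|$. By \eqref{osc} it remains to show that
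$\Delta_\eps\le C\delta$. We may assume that $\delta$ is smaller than a
fixed small constant. As a function of $s$, the curve $\tilde E=E-R$
satisfies
\[
\frac{d\tilde E}{ds}=\overline F(s,E),\qquad\tilde E(0)=E_0,\qquad
|\tilde E-E|\le\delta .
\]
By Corollary~\ref{c:jump}, $\overline F$ and its gradient are bounded
outside $\Sigma$ in a neighborhood of $\N$. In particular $\tilde E$ is
uniformly Lipschitz.

Close to a crossing point of $\N$, the derivative of $\td(s,\tilde E(s))$
is close to $\nu$, whichever side $E(s)$ is on. It therefore has constant
sign and is bounded away from zero. By compactness there is a fixed
$\theta>0$ such that this holds throughout any interval of length $\theta$
in which $(s,\tilde E)$ comes within $\delta$ of $\Sigma$. Hence
$(s,\tilde E)$ meets $\Sigma$ finitely many times, and it is within
$\delta$ of $\Sigma$ for a set of $s$ of measure at most $C\delta$. For
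the other values of $s$, the segment from $\tilde E$ to $E$ avoids
$\Sigma$. It follows that
\[
\int_0^{\eps t_*}|\overline F(s,E)-\overline F(s,\tilde E)|\,ds\le C\delta .
\]

The map $\Psi(s,\cdot)=\Phi_s^{-1}$ is Lipschitz near $\N$. Outside
$\Sigma$ it is analytic and satisfies
$\partial_s\Psi+D_E\Psi\,\overline F=0$. So, for almost every $s$,
\[
\frac d{ds}\Psi(s,\tilde E)
=D_E\Psi(s,\tilde E)\bigl(\overline F(s,E)-\overline F(s,\tilde E)\bigr).
\]
Integrating, and using $|E-\tilde E|\le\delta$, we get
$|\Psi(s,E)-E_0|\le C\delta$ for $s\le\eps t_*$. For small $\delta$ the
point $\Psi(s,E)$ thus stays in the interior of $K'$, so $t_*=T/\eps$.
Applying the Lipschitz map $\Phi_s$ gives $|E-\Phi_s(E_0)|\le C\delta$.
\end{proof}

\section{Conclusions}

We have described the singularity of the averaged and of the truncated
resonant normal form at every crossing of distinct trajectories. The
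vector field is analytic up to the boundary on each side of a non-tangent
crossing, and in general it is unbounded near a tangent one. Almost every
generalized solution meets only regular crossings. For the doubly averaged
system these solutions are global, and they describe the full motion for
most initial conditions.

We do not know whether the exponent $1/3$ in Theorem~\ref{t:av} is
optimal. Moreover, that theorem says nothing about a resonant zone of
width $\sqrt\eps$, and Theorem~\ref{t:prot} allows only one planet. So,
for a resonant asteroid that crosses a non-resonant planet,
Theorems~\ref{t:an}--\ref{t:gen} apply, but we prove no comparison with
the full motion. A heuristic count suggests a real obstruction. The
closest encounter during such a crossing should occur at a distance of
order $\sqrt\eps$, and it would change $L$ by an amount comparable to the
width of the resonance.

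\appendix
\section{Appendix}

The following lemma is a version with parameters of the classical
logarithmic expansion of the potential of a wire.

\begin{lemma}\label{l:log}
Let $Q(p,\theta)\ge0$ be analytic for $p$ near $p_0\in\R^n$ and
$\theta\in\T$. Suppose that $Q(p_0,\cdot)$ has finitely many zeros
$\theta_k$, and that $\partial_\theta^2Q>0$ at each of them. Let $q_k(p)$
be the local minimum value of $Q(p,\cdot)$ near $\theta_k$. There is a
complex neighborhood $U$ of $p_0$, depending only on $Q$, with the
following property. For every entire function $f(p,\theta)$,
$2\pi$-periodic in $\theta$ and real for real arguments,
\[
\int_\T\frac{f}{\sqrt Q}\,d\theta=b(p)-\sum_ka_k(p)\log q_k(p)
\]
for real $p\in U$ with all $q_k(p)>0$. The functions $a_k,b$ are
holomorphic in $U$ and real for real $p$. If $p$ is real and $q_k(p)=0$,
then $a_k(p)$ is the value of $f/\sqrt{\partial^2_\theta Q/2}$ at the
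minimum point.
\end{lemma}

\begin{proof}
Fix $k$, write $q=q_k$, and let $\theta_k(p)$ be the minimum point. We
have $Q-q=(\theta-\theta_k(p))^2u$ with $u$ analytic and positive. Thus
$\xi=(\theta-\theta_k(p))\sqrt u$ is an analytic coordinate in which
$Q=q+\xi^2$. Choose $r$ and $U$ so that $\theta(p,\xi)$ is holomorphic for
$p\in U$ and $|\xi|<3r$, and so that $|q|<r^2/2$ in $U$. After shrinking
$U$, the integral over the complement of the arcs $|\xi|\le r$ is
holomorphic in $U$. These choices do not involve $f$.

With $\Gamma=f\,\partial_\xi\theta$, it remains to study
$\int_{-r}^r\Gamma(p,\xi)(q+\xi^2)^{-1/2}d\xi$. For $q>0$ substitute
$\xi=(x-q/x)/2$ with $x>0$. Then $d\xi/\sqrt{q+\xi^2}=dx/x$, and the
endpoints are $x_\pm=\sqrt{r^2+q}\pm r$, with $x_+x_-=q$. The expansion
\[
\Gamma\Bigl(p,\frac{x-y}2\Bigr)=\sum_{m,n\ge0}\Gamma_{mn}(p)\,x^my^n
\]
converges absolutely and locally uniformly for $p\in U$ and
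$|x|+|y|<6r$. Integrating term by term with $y=q/x$ gives
\[
(2\log x_+-\log q)\sum_m\Gamma_{mm}\,q^m
+\sum_{m\ne n}\Gamma_{mn}\,\frac{x_+^mx_-^n-x_-^mx_+^n}{m-n}.
\]
For $p\in U$ the functions $x_\pm$ and $\log x_+$ are holomorphic, and
$|x_+|+|x_-|<5r$. So both series are holomorphic in $U$. We take
$a_k=\sum_m\Gamma_{mm}q^m$. For $q=0$ this equals $\Gamma(p,0)$, which is
the stated value.
\end{proof}

\end{document}
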